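\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{compl}{Complement}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{--}
\newtheorem{question}{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tors}{\mathrm{tors}}
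\newcommand{\wt}{\widetilde}

\title[Detecting linear dependence: the optimal ranks]{Detecting linear dependence on an arbitrary abelian variety: the optimal ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a group of rational points on an abelian variety $A$ over a number field, and let $P$ be a rational point which lies in $X$ modulo almost all primes. Jossen proved that $P\in X$ if $A$ is geometrically simple. We extend this to all abelian varieties, under a bound on the rank of $X$ which is optimal, and void for simple $A$. We also find the optimal bound under which a nonzero multiple of $P$ lies in $X$. In particular, subgroups of rank at most $2$ satisfy the local--global principle on every abelian variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian variety over a number field $k$. At each place $\fp$ of good reduction, with residue field $\kappa_\fp$, there is a homomorphism
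$$\red_\fp:A(k)\longrightarrow A(\kappa_\fp).$$
Given a subgroup $X\subseteq A(k)$ and a point $P\in A(k)$, we say that $P$ \emph{lies locally in} $X$ if the places with $\red_\fp(P)\in\red_\fp(X)$ form a set of upper natural density $1$. The problem of detecting linear dependence, raised by Gajda in 2002, asks whether such a point lies in $X$. Jossen \cite{Jos} proved that it does when $A$ is geometrically simple. Some hypothesis is needed, as counterexamples of Jossen and Perucca \cite{JP} and of Banaszak and Kraso\'n \cite{BK} show.

We show that simplicity can be traded for a bound on the rank of $X$, and we find the best such bound. Choose a $k$--isogeny $A\to\prod_B B^{e_B}$, where the $B$ are simple over $k$ and pairwise nonisogenous, and put
$$g_B:=\dim B,\qquad d_B:=\frac{2g_B}{\rk\End_kB},\qquad r_B:=\rk\big(\text{image of $X$ in $B^{e_B}$}\big).$$
The number $d_B$ is a positive integer. We call the factor $B$ \emph{excessive} if $e_B>d_B$.

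\begin{mainthm}
Let $A$ be an abelian variety over a number field $k$, let $X$ be a subgroup of $A(k)$, and suppose that $P\in A(k)$ lies locally in $X$.
\begin{enumerate}
\item[(a)] If $r_B<2g_B+1$ for every excessive $B$, then $P\in X$.
\item[(b)] If $r_B<(g_B+1)(d_B+1)$ for every excessive $B$, then $P\in X+A(k)_\tors$.
\item[(c)] If $r_B<2g_B(d_B+2)$ for every excessive $B$, then $nP\in X$ for some $n\geq1$.
\end{enumerate}
Conversely, suppose that all endomorphisms of $A$ are defined over $k$, and let $B$ be any excessive factor. Over a suitable finite extension of $k$, the conclusion of \textup{(a)} fails for a subgroup of rank $2g_B+1$, and that of \textup{(c)} fails for a subgroup of rank $2g_B(d_B+2)$. If $B$ is an elliptic curve, that of \textup{(b)} fails for a subgroup of rank $(g_B+1)(d_B+1)$. In these examples $r_{B'}=0$ for $B'\neq B$, and $\red_\fp(P)\in\red_\fp(X)$ for all but finitely many $\fp$.
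\end{mainthm}

A simple abelian variety has no excessive factor, so (a) contains Jossen's theorem. The bounds in (a) and (c) are optimal in every dimension and for every endomorphism algebra. The bound in (b) is within a factor $3$ of the truth, by the example for (c), but I do not know the optimal one when $g_B>1$. Letting the number field vary, one obtains the following least ranks of a counterexample.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & (a) & (b) & (c)\\ \hline
all abelian varieties & $3$ & $4$ & $6$\\
products of non--CM elliptic curves & $3$ & $6$ & $8$\\
powers of $B$, $\End_{\overline k}B=\IZ$, $\dim B=g$ & $2g+1$ & $\geq(g+1)(2g+1)$ & $4g(g+1)$
\end{tabular}
\end{center}

Thus \emph{Gajda's question has a positive answer for all subgroups of rank at most $2$ on all abelian varieties}. The counterexample of \cite{JP}, in which $X$ has rank $8$ and contains no nonzero multiple of $P$, turns out to be minimal of its kind. Here is one of rank $3$. On the curve $B:y^2=x^3-25x$ over $\IQ(i)$ take $Q=(-4,6)$ and $T=(0,0)$. The points $(Q,0)$, $(iQ,0)$, $(T,Q)$ of $B^2$ generate a free abelian group $X$, which does not contain $P=(T,0)$. Let $\fp\nmid10$. If $Q$ has odd order $n$ modulo $\fp$, then $P\equiv n(T,Q)$. If it has even order, then $\IZ[i]Q$ contains modulo $\fp$ the only nonzero point killed by $1+i$, which is $T$.

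Part (a) comes from a more precise statement, which identifies the commensurability classes on which the local--global principle holds.

\begin{compl}
For a subgroup $X\subseteq A(k)$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a $k$--homomorphism $A\to\prod_BB^{d_B}$ whose kernel meets $X$ in a finite group.
\item[(ii)] For every finite extension $k'|k$ and every subgroup $X'\subseteq A(k')$ commensurable with $X$, each point of $A(k')$ which lies locally in $X'$ lies in $X'$.
\end{enumerate}
\end{compl}

Let us compare with earlier work. Schinzel \cite{Sch} proved the principle for $\mathbb G_m$ and disproved it for $\mathbb G_m^2$. The conclusion $P\in X+A(k)_\tors$ was obtained by Weston \cite{Wes} when $\End_kA$ is commutative, and by Banaszak and Kraso\'n \cite{BK} when $A$ has no excessive factor over $\overline k$. The condition $e_B\leq d_B$ is theirs. On an arbitrary abelian variety the principle was known in three cases: when $X$ is cyclic, when it is a free $\End_kA$--module, and when it is generated by points independent over $\End_kA$. This is due to Perucca \cite{Per}, following Kowalski \cite{Kow} and work of Banaszak, Gajda, G\'ornisiewicz and Kraso\'n \cite{BGK,GG}. The survey \cite{PerS} gives further history and also studies the case where $P$ is a torsion point.

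The proof runs as follows. Put $V=H_1(A(\IC),\IQ)$, and let $F$ be the space of $\End_kA$--linear maps $A(k)\to V$. As in \cite{Jos}, Kummer theory leads to the bilinear map
$$V^\ast\times F\longrightarrow(X\otimes\IQ)^\ast,\qquad(\pi,f)\longmapsto\pi\circ f.$$
The three conclusions correspond to three degrees of surjectivity. For (a) we need the map to be surjective for one fixed $\pi$, for (b) we need it to be surjective, and for (c) we need its analogue for $X+\IZ P$ to be dominant. Sections 1 and 2 supply the arithmetic, by methods which are essentially known. Section 3 shows that each of the three properties holds below the stated rank, and Section 4 deduces the positive statements. Section 5 turns failures of surjectivity into counterexamples.

\tableofcontents

\section{On logarithms and Galois representations}

In this section we express the $\ell$--primary part of a reduction map as a linear projection.

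\begin{para}\label{setup}
Fix an embedding $\overline k\subseteq\IC$, and put $\Gamma:=\Gal(\overline k|k)$ and $E:=\End_kA\otimes\IQ$. Let $H$ be the kernel of $\exp:\Lie A(\IC)\to A(\IC)$. For a subgroup $X\subseteq A(k)$ we put $\wt X:=\exp^{-1}(X)$, a finitely generated free abelian group containing $H$. A \emph{logarithm} of a point is a preimage under $\exp$, and $\wt P$ denotes a logarithm of $P$. Let $V$ and $W$ be the $\IQ$--spans of $H$ and of $\exp^{-1}A(k)$. We have an exact sequence of $E$--modules
$$0\to V\to W\to L\to0,\qquad L:=A(k)\otimes\IQ.$$
We use the same letter for a rational point and its class in $L$. Put
$$F:=\Hom_E(L,V),$$
and view its elements also as maps on $W$ vanishing on $V$. The algebra $E$ is semisimple and acts faithfully on $V$. Hence the elements of $F$ have no common zero in $L$ other than $0$, and we can fix an $E$--linear map $\rho_0:W\to V$ which is the identity on $V$.

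For a prime number $\ell$, an index $\ell$ on a $\IQ$--vector space denotes extension of scalars to $\IQ_\ell$. We identify $T_\ell:=H\otimes\IZ_\ell$ with the Tate module of $A$ through $h\mapsto(\exp(h/\ell^i))_{i\geq0}$.
\end{para}

\begin{defn}
An $\ell$--adic \emph{retraction} is an $E_\ell$--linear map $\rho:W_\ell\to V_\ell$ which is the identity on $V_\ell$, that is, a map $\rho_0+f$ with $f\in F_\ell$. An $\ell$--adic \emph{witness} for $(X,P)$ is a pair $(\pi,\rho)$, consisting of a linear form $\pi$ on $V_\ell$ and a retraction $\rho$, such that
$$\pi\rho(\wt X)\subseteq\IZ_\ell\qquad\text{and}\qquad\pi\rho(\wt P)\notin\IZ_\ell.$$
The choice of $\wt P$ does not matter, since $H\subseteq\wt X$.
\end{defn}

\begin{para}
For $\sigma\in\Gamma$ and $w\in\exp^{-1}A(k)$ put
$$c_\sigma(w):=\big(\sigma\exp(w/\ell^i)-\exp(w/\ell^i)\big)_{i\geq0}\in T_\ell.$$
This is $\End_kA$--linear in $w$, and so defines an $E_\ell$--linear map $c_\sigma:W_\ell\to V_\ell$. It depends continuously on $\sigma$, equals $\sigma-1$ on $V_\ell$, and satisfies $c_{\tau\sigma}=c_\tau+\tau c_\sigma$. Whenever $\sigma-1$ is invertible on $V_\ell$ we obtain a retraction
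$$\rho_\sigma:=(\sigma-1)^{-1}\circ c_\sigma.$$
\end{para}

\begin{prop}\label{frob}
Let $\fp\nmid\ell$ be a place of good reduction and let $\sigma\in\Gamma$ be a Frobenius element at $\fp$. Then $\rho_\sigma$ is defined. The image of $P$ in $A(\kappa_\fp)\otimes\IZ_\ell$ lies outside the image of $X$ if and only if $(\pi,\rho_\sigma)$ is a witness for some $\pi$.
\end{prop}

\begin{proof}
Reduction identifies $T_\ell$ with the Tate module of the special fibre. As $A(\kappa_\fp)$ is finite, $\sigma-1$ is invertible on $V_\ell$. The Kummer sequence gives an injection
$$A(\kappa_\fp)\otimes\IZ_\ell\longrightarrow H^1(\kappa_\fp,T_\ell)=T_\ell/(\sigma-1)T_\ell$$
which sends $\red_\fp(\exp w)$ to the class of $c_\sigma(w)$. Composing with $(\sigma-1)^{-1}$ we get an injection into $V_\ell/T_\ell$ which sends it to the class of $\rho_\sigma(w)$. So the image of $P$ lies in that of $X$ exactly when $\rho_\sigma(\wt P)$ lies in the $\IZ_\ell$--span of $\rho_\sigma(\wt X)$, a lattice containing $T_\ell$. A vector lies outside a lattice if and only if some linear form is integral on the lattice and not on the vector.
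\end{proof}

\section{The retractions coming from Galois}

We show next that every retraction is of the form $\rho_\sigma$. The resulting lemma is a convenient form of known results on prescribing the $\ell$--part of a reduction, for which see Pink \cite{Pin} and \cite[\S3]{BK}.

\begin{klem}\label{key}
If $(X,P)$ has an $\ell$--adic witness for some $\ell$, then the places $\fp$ with $\red_\fp(P)\notin\red_\fp(X)$ form a set of positive lower natural density.
\end{klem}

\begin{para}\label{inputs}
Let $u_1,\dots,u_n$ generate $A(k)$, and let $C$ be the identity component of the Zariski closure of the group generated by $u=(u_1,\dots,u_n)$ in $A^n$. If $\tau\in\Gamma$ acts trivially on $T_\ell$, then $c_\tau$ belongs to $F_\ell$. We use two theorems.
\begin{enumerate}
\item (Bogomolov \cite{Bog}) The image of $\Gamma$ in $\GL(V_\ell)$ contains an open subgroup of the scalars $\IZ_\ell^\times$.
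\item (Ribet \cite{Rib}; in this generality \cite{Ber}, \cite[Appendix 2]{Hin} or \cite[\S2]{Jos}) As $\tau$ runs through the elements of $\Gamma$ acting trivially on $T_\ell$, the tuples $(c_\tau(u_1),\dots,c_\tau(u_n))$ form an open subgroup of $H_1(C(\IC),\IQ_\ell)\subseteq V_\ell^n$.
\end{enumerate}
\end{para}

\begin{lem}\label{FisC}
The map $f\mapsto(f(u_1),\dots,f(u_n))$ identifies $F$ with $H_1(C(\IC),\IQ)$. If $F'$ is the analogue of $F$ for a finite extension $k'|k$, then the restriction map $F'\to F$ is surjective.
\end{lem}

\begin{proof}
The map is injective, and its image is the common kernel in $V^n$ of the $k$--homomorphisms $\psi:A^n\to A$ for which $\psi(u)$ is torsion. These are the $\psi$ with $\psi(C)=0$. Since $C$ is defined over $k$, Poincar\'e reducibility gives a $k$--homomorphism with finite kernel from $A^n/C$ to a power of $A$. So the common kernel is $H_1(C(\IC),\IQ)$. For the second statement, extend the $u_i$ to generators of $A(k')$. The resulting abelian variety $C'$ projects onto $C$.
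\end{proof}

\begin{proof}[Proof of Key Lemma \ref{key}]
Let $(\pi,\rho)$ be a witness. By \ref{inputs}(1) some $\sigma_0\in\Gamma$ acts on $V_\ell$ as a scalar $\lambda\in1+\ell^2\IZ_\ell$ with $\lambda\neq1$. For $j\geq1$ we have $\lambda^j\neq1$ and
$$c_{\sigma_0^j}=(1+\lambda+\dots+\lambda^{j-1})c_{\sigma_0}=(\lambda^j-1)\rho_{\sigma_0}.$$
Take for $j$ a large power of $\ell$. The element $(\lambda^j-1)(\rho-\rho_{\sigma_0})$ of $F_\ell$ is then close to $0$. By \ref{inputs}(2) and Lemma \ref{FisC} it equals $c_\tau$ for some $\tau$ acting trivially on $T_\ell$. Now $\sigma:=\tau\sigma_0^j$ acts on $V_\ell$ as $\lambda^j$, and $c_\sigma=(\lambda^j-1)\rho$. Therefore $\rho_\sigma=\rho$.

So the set of those $\sigma\in\Gamma$ for which $\rho_\sigma$ is defined and $(\pi,\rho_\sigma)$ is a witness is nonempty. It is open, because $\wt X$ is finitely generated and $\IZ_\ell$ is open and closed in $\IQ_\ell$. Hence it contains a coset of an open normal subgroup. We conclude by Chebotarev's theorem and Proposition \ref{frob}.
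\end{proof}

\begin{cor}\label{integral}
Suppose that $P$ lies locally in $X$. If $\pi\in V_\ell^\ast$ and $f\in F_\ell$ satisfy $\pi f(X)\subseteq\IZ_\ell$, then $\pi f(P)\in\IZ_\ell$. If $\pi\in V^\ast$ and $f\in F$ satisfy $\pi f(X)\subseteq\IZ$, then $\pi f(P)\in\IZ$.
\end{cor}

\begin{proof}
Choose $n$ such that $\ell^n\pi\rho_0$ takes values in $\IZ_\ell$ on $\exp^{-1}A(k)$. If the first statement failed, $(\ell^n\pi,\rho_0+\ell^{-n}f)$ would be a witness. The second statement follows from the first, applied to every $\ell$.
\end{proof}

\section{Some linear algebra over a division ring}

The three bounds of the Main Theorem originate in this section. Let $D$ be a division algebra of finite dimension $\delta$ over $\IQ$. We write $M_{e,m}$ for the space of $e\times m$ matrices over $D$. Dimensions, ranks of linear maps and the Zariski topology always refer to the underlying $\IQ$--vector spaces. For a square matrix $x$, let $\tr(x)\in\IQ$ be the trace from $D$ to $\IQ$ of the sum of its diagonal entries. Then $\tr(xy)=\tr(yx)$, and this is a perfect pairing between $M_{e,m}$ and $M_{m,e}$.

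\begin{prop}\label{linalg}
Let $U\subseteq M_{e,m}$ be a $\IQ$--subspace and let $d\geq1$.
\begin{enumerate}
\item[(a)] If $e\leq d$ or $\dim U\leq d\delta$, there is $\pi\in M_{d,e}$ such that $x\mapsto\pi x$ is injective on $U$.
\item[(b)] If $\min(e,m)\leq d$ or $\dim U<(\frac12d\delta+1)(d+1)$, every linear form on $U$ can be written as $x\mapsto\tr(\pi xf)$ with $\pi\in M_{d,e}$ and $f\in M_{m,d}$.
\item[(c)] If $\min(e,m)\leq d$ or $\dim U\leq d(d+2)\delta$, there are $\pi\in M_{d,e}$ and $f\in M_{m,d}$ such that $x\mapsto(\pi x,xf)$ is injective on $U$.
\end{enumerate}
\end{prop}

All three parts rest on a classical observation of Flanders \cite{Fla}.

\begin{lem}\label{flanders}
Let $\Psi$ be a linear space of maps between two finite dimensional $\IQ$--vector spaces, and let $\varphi\in\Psi$ have maximal rank. Then $\psi(\ker\varphi)\subseteq\im\varphi$ for all $\psi\in\Psi$.
\end{lem}

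\begin{proof}
Let $\varphi(y_1),\dots,\varphi(y_t)$ be a basis of $\im\varphi$, and suppose that $\varphi(x)=0$ and $\psi(x)\notin\im\varphi$. The vectors
$$(\varphi+\epsilon\psi)(y_1),\ \dots,\ (\varphi+\epsilon\psi)(y_t),\ \psi(x)$$
are independent for $\epsilon=0$, hence for some rational $\epsilon\neq0$. The last one equals $(\varphi+\epsilon\psi)(x/\epsilon)$. So $\varphi+\epsilon\psi$ has rank greater than $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linalg}(a)]
The case $e\leq d$ is clear. Otherwise choose $\pi$ with $\dim\pi U$ maximal, and suppose that $\pi x=0$ for a nonzero $x\in U$. By Lemma \ref{flanders}, $\pi U$ contains $M_{d,e}\,x$. This space has dimension at least $d\delta$, as one sees by looking at a nonzero column of $x$. Hence $\dim U>\dim\pi U\geq d\delta$, contrary to the hypothesis.
\end{proof}

For $D=\IQ$ the next lemma is a theorem of Quinlan \cite{Qui} and de Seguins Pazzis \cite{dSP}. Bounds of the type (b) are familiar from the theory of reflexive operator spaces \cite{KP}.

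\begin{lem}\label{spectrum}
Let $N\subseteq M_{n,n}$ be a $\IQ$--subspace such that $1-\nu$ is invertible for all $\nu\in N$. Then $\dim N\leq\frac12n(n+1)\delta-n$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. View matrices as endomorphisms of the right $D$--vector space $D^n$ of columns. Choose $v\neq0$ with $\dim Nv$ maximal. By hypothesis $v\notin Nv$, so $\dim Nv\leq n\delta-1$.

Put $N':=\{\nu\in N\mid\nu v=0\}$. Lemma \ref{flanders}, applied to the space of maps $\nu\mapsto\nu w$ with $w\in D^n$, shows that every element of $N'$ has its image in $Nv$. The sum of these images is thus a $D$--subspace not containing $v$. It lies in a $D$--hyperplane $J$ with $D^n=J\oplus vD$. Restriction embeds $N'$ in $\End_D(J)$, and the image again satisfies the hypothesis. Therefore
$$\dim N=\dim Nv+\dim N'\leq(n\delta-1)+\tfrac12(n-1)n\delta-(n-1),$$
which is the stated bound.
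\end{proof}

\begin{proof}[Proof of Proposition \ref{linalg}(b)]
A linear form $\xi$ on $U$ can be written as $\xi(x)=\tr(\pi xf)$ with $\pi\in M_{n,e}$ and $f\in M_{m,n}$ for $n=\min(e,m)$, taking for one of $\pi,f$ an identity matrix. Choose such an expression with $n$ minimal. It suffices to show $n\leq d$, since we can add zero rows and columns. The space
$$N:=\{\nu\in M_{n,n}\mid\tr(\nu\pi xf)=0\text{ for all }x\in U\}$$
has codimension at most $\dim U$. If $1-\nu$ were not invertible for some $\nu\in N$, we could write $1-\nu=ab$ with $a\in M_{n,n-1}$ and $b\in M_{n-1,n}$. Then $\xi(x)=\tr((b\pi)x(fa))$, against minimality. So Lemma \ref{spectrum} applies, and
$$\dim U\geq n^2\delta-\dim N\geq\big(\tfrac12(n-1)\delta+1\big)n.$$
Under either hypothesis it follows that $n\leq d$.
\end{proof}

\begin{lem}\label{corner}
Let $I\subseteq M_{n,n}$ be a $\IQ$--subspace of codimension at least $\delta$. There are a nonzero column $a\in M_{n,1}$ and a nonzero row $b\in M_{1,n}$ with $I\cap aDb=0$.
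\end{lem}

\begin{proof}
Choose a subspace $N$ of dimension $\delta$ orthogonal to $I$ for the trace pairing. By Proposition \ref{linalg}(a) with $d=1$ there is a row $b$ with $\dim bN=\delta$. The same statement with left and right exchanged gives a column $a$ with $\dim bNa=\delta$. Thus $bNa=D$. If $\alpha\in D$ and $a\alpha b\in I$, then $\tr(b\nu a\alpha)=\tr(\nu a\alpha b)=0$ for all $\nu\in N$, whence $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linalg}(c)]
The case $\min(e,m)\leq d$ is clear. Suppose that $\dim U\leq(d+1)^2\delta-\delta$ and that the conclusion fails. Let $K\subseteq M_{d+1,d+1}$ be the space of matrices vanishing outside the lower right entry, and consider
$$\Sigma:=\{(\Pi,\Phi)\in M_{d+1,e}\times M_{m,d+1}\mid\Pi U\Phi\cap K\neq0\}.$$

We first show that $\Sigma$ is Zariski dense. Fix arbitrarily the matrix $\pi$ formed by the first $d$ rows of $\Pi$ and the matrix $f$ formed by the first $d$ columns of $\Phi$. By assumption there is a nonzero $x\in U$ with $\pi x=0$ and $xf=0$. Writing $\pi'$ for the last row and $f'$ for the last column, we get
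$$\Pi x\Phi=\begin{pmatrix}0&0\\0&\pi'xf'\end{pmatrix}.$$
So $(\Pi,\Phi)\in\Sigma$ for all $(\pi',f')$ in the nonempty open set where $\pi'xf'\neq0$. As $(\pi,f)$ was arbitrary, $\Sigma$ is dense.

Now choose $(\Pi,\Phi)$ such that $t:=\dim\Pi U\Phi$ is maximal. The space $\Pi U\Phi$ has codimension at least $\delta$, so Lemma \ref{corner} provides $a$ and $b$ with $\Pi U\Phi\cap aDb=0$. Multiplying $\Pi$ on the left and $\Phi$ on the right by invertible matrices, we may assume that $aDb=K$. The Zariski open set on which $\dim(\Pi U\Phi+K)\geq t+\delta$ is therefore nonempty. By maximality of $t$ it does not meet $\Sigma$. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

Here we prove parts (a), (b) and (c), and one half of the Complement. The converse statements are left to Section \ref{examples}. Throughout, $U:=X\otimes\IQ\subseteq L$, and $x_1,\dots,x_r\in X$ form a basis of $X$ modulo torsion.

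\begin{para}\label{coordinates}
For a simple factor $B$, let $D:=\End_kB\otimes\IQ$, a division algebra of dimension $\delta$, and write $e=e_B$ and $d=d_B$. Thus $d\delta=2g_B$. The left $D$--vector space $H_1(B(\IC),\IQ)$ has dimension $d$, and we denote by $m=m_B$ the dimension of $B(k)\otimes\IQ$ over $D$. Choose bases of these two spaces. The $B$--components of $E$, $V$ and $L$ become $M_{e,e}$, $M_{e,d}$ and $M_{e,m}$, the first acting on the others from the left. The $B$--component of $F$ becomes $M_{m,d}$, acting from the right, and the trace pairing identifies that of $V^\ast$ with $M_{d,e}$. In these coordinates
\begin{equation}\label{formula}
\pi f(x)=\sum_B\tr(\pi_Bx_Bf_B)\qquad(\pi\in V^\ast,\ f\in F,\ x\in L).
\end{equation}
The projection $U_B\subseteq M_{e,m}$ of $U$ has dimension $r_B$.
\end{para}

\begin{defn}\label{defsep}
For $\pi\in V^\ast$ let $\theta_\pi:L\to F^\ast$ send $x$ to the form $f\mapsto\pi f(x)$. We say that $\pi$ \emph{separates} $X$ if $\theta_\pi$ is injective on $U$, or equivalently, if every linear form on $U$ is the restriction of $\pi f$ for some $f\in F$. This is a Zariski open condition on $\pi$. We call $X$ \emph{separated} if some $\pi$ separates it.
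\end{defn}

By \eqref{formula}, $\theta_\pi(x)=0$ if and only if $\pi_Bx_B=0$ for all $B$. Since $M_{d,e}=\Hom_k(B^e,B^d)\otimes\IQ$, being separated is exactly condition (i) of the Complement.

\begin{thm}\label{separated}
If $X$ is separated and $P$ lies locally in $X$, then $P\in X$.
\end{thm}

\begin{proof}
We first show that the class of $P$ belongs to $U$. Let $\pi$ separate $X$. If $\pi f$ vanishes on $X$, then it vanishes on $P$, by Corollary \ref{integral} applied to all rational multiples of $f$. Hence there are unique rational numbers $a_i(\pi)$ with
\begin{equation}\label{coeff}
\pi f(P)=\sum_{i=1}^ra_i(\pi)\,\pi f(x_i)\qquad\text{for all }f\in F.
\end{equation}
Choose $f$ with $\pi f(x_i)=1$ and $\pi f(x_j)=0$ for $j\neq i$. The same corollary then shows that $a_i(\pi)$ is an integer. By Cramer's rule $a_i(\pi)$ is continuous in $\pi$ for the real topology on $V^\ast$. So the $a_i$ are constant on some nonempty open ball of $V^\ast$. This ball spans $V^\ast$, so \eqref{coeff} gives $f(P-\sum a_ix_i)=0$ for all $f\in F$. By \ref{setup}, $P=\sum a_ix_i$ in $L$.

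Let $\wt U$ be the preimage of $U$ in $W$. It contains $\wt X$ as a lattice, and we now know that it contains $\wt P$. Suppose that $P\notin X$. Then there is a linear form $\xi$ on $\wt U$ with
$$\xi(\wt X)\subseteq\IZ\qquad\text{and}\qquad\xi(\wt P)\notin\IZ.$$
These properties persist if we add to $\xi$ a form which is integral on $\wt X+\IZ\wt P$. Such forms make up a lattice in $\wt U^\ast$, which is Zariski dense. So we may assume that $\pi:=\xi|_V$ separates $X$. The form $\xi-\pi\rho_0$ vanishes on $V$, and thus equals $\pi f$ on $\wt U$ for some $f\in F$. If $\ell$ divides the denominator of $\xi(\wt P)$, then $(\pi,\rho_0+f)$ is an $\ell$--adic witness. This contradicts Key Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of part (a)]
For each $B$ we have $e\leq d$ or $\dim U_B\leq2g_B=d\delta$. Proposition \ref{linalg}(a) gives $\pi_B$ such that $x\mapsto\pi_Bx$ is injective on $U_B$. The form $\pi=(\pi_B)_B$ separates $X$, and Theorem \ref{separated} applies.
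\end{proof}

\begin{proof}[Proof of the Complement, (i)$\Rightarrow$(ii)]
The groups $X$ and $X'$ span the same subspace of $A(k')\otimes\IQ$. Since $F'\to F$ is surjective by Lemma \ref{FisC}, a form which separates $X$ over $k$ separates $X'$ over $k'$. Apply Theorem \ref{separated} over $k'$.
\end{proof}

For part (c) we must pass from a dominant map to $\ell$--adic points. This is possible because we are free to choose $\ell$.

\begin{lem}\label{pole}
Let $q_0,\dots,q_r$ be algebraically independent polynomials in $N$ variables over $\IQ$. There are a prime $\ell$ and a point $z\in\IQ_\ell^N$ with $q_1(z),\dots,q_r(z)\in\IZ$ and $q_0(z)\notin\IZ_\ell$.
\end{lem}

\begin{proof}
The image of $(q_0,\dots,q_r):\overline\IQ{}^N\to\overline\IQ{}^{r+1}$ contains a nonempty Zariski open set. Choose integers $b_1,\dots,b_r$ such that this set meets the line $\overline\IQ\times\{(b_1,\dots,b_r)\}$. Then $q_0$ takes infinitely many values on the variety $Y$ defined by $q_i=b_i$ for $1\leq i\leq r$. So it is nonconstant on some irreducible curve in $Y$ over $\overline\IQ$, and has a pole $z_\infty$ on the smooth projective model $Y'$ of that curve. The curve $Y'$, its rational map to $Y$ and the point $z_\infty$ are defined over a number field. Embed this field in $\IQ_\ell$, for a prime $\ell$ which splits completely in it. By smoothness, $z_\infty$ is a limit of other points of $Y'(\IQ_\ell)$. Those sufficiently close to it map to points of $Y(\IQ_\ell)$ at which $q_0$ is not integral.
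\end{proof}

\begin{proof}[Proof of part (c)]
Suppose that the class of $P$ is not in $U$, and put $U':=U+\IQ P$. For each $B$ we have $e\leq d$ or
$$\dim U'_B\leq r_B+1\leq2g_B(d+2)=d(d+2)\delta.$$
For $x\in U'$ consider the polynomial $q_x(\pi,f):=\pi f(x)$ on $V^\ast\times F$, which depends linearly on $x$. By \eqref{formula}, its differential at $(\pi,f)$ vanishes if and only if $\pi_Bx_B=0$ and $x_Bf_B=0$ for all $B$. Proposition \ref{linalg}(c), applied to each $U'_B$, provides a point $(\pi,f)$ where this happens only for $x=0$. At that point the differentials of $q_P,q_{x_1},\dots,q_{x_r}$ are linearly independent, so these polynomials are algebraically independent. Lemma \ref{pole} now contradicts Corollary \ref{integral}.
\end{proof}

\begin{proof}[Proof of part (b)]
Since $(g_B+1)(d_B+1)\leq2g_B(d_B+2)$, part (c) shows that the class of $P$ is in $U$. If $P\notin X+A(k)_\tors$, some linear form $\xi$ on $U$ is integral on $X$ but not on $P$. Extend $\xi$ to $\bigoplus_BU_B$. By Proposition \ref{linalg}(b) and \eqref{formula} it is the restriction of $\pi f$ for some $\pi\in V^\ast$ and $f\in F$. This contradicts Corollary \ref{integral}.
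\end{proof}

\section{Counterexamples of least rank}\label{examples}

It remains to show that the bounds are attained. We begin with a converse to Theorem \ref{separated}, which finishes the proof of the Complement. The idea is to use torsion points to confine the form $\pi$ of a possible witness to a small $\ell$--adic ball.

\begin{prop}\label{torsionexample}
Suppose that $X$ is not separated, and let $\ell$ be a prime. There are a finite extension $k'|k$, a subgroup $X'\subseteq A(k')$ commensurable with $X$, and a point $P\in A(k')$ of order $\ell$ outside $X'$, such that $\red_\fp(P)\in\red_\fp(X')$ for all places $\fp\nmid\ell$ of $k'$ of good reduction.
\end{prop}

\begin{proof}
Let $U=X\otimes\IQ$ have dimension $r$, and let $t<r$ be the maximal rank of $\theta_\pi|_U$ for $\pi\in V^\ast$. As the minors of size $t+1$ vanish identically, $t$ also bounds the rank for $\pi\in V_\ell^\ast$. Choose a form $\pi_0$ attaining the maximum, scaled so that $\pi_0(H)=\IZ$. Choose a basis $h_1,\dots,h_s$ of $H$ with $\pi_0(h_1)=1$ and $\pi_0(h_j)=0$ for $j>1$.

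Next take $y_1,\dots,y_r\in X$ forming a basis of $U$, such that $\theta_{\pi_0}(y_1)=0$ and such that $\theta_{\pi_0}(y_2),\dots,\theta_{\pi_0}(y_{t+1})$ are independent. Replacing the $y_i$ by multiples, we may assume that they have logarithms $w_i$ with $\rho_0(w_i)=0$. Indeed, if $w$ is a logarithm of $y$ and $N\rho_0(w)\in H$, then $N(w-\rho_0(w))$ is a logarithm of $Ny$.

For $\pi\in V_\ell^\ast$ near $\pi_0$, the vectors $\theta_\pi(y_2),\dots,\theta_\pi(y_{t+1})$ remain independent, so they span $\theta_\pi(U_\ell)$. Hence
\begin{equation}\label{relation}
\pi f(y_1)=\sum_{i=2}^{t+1}a_i(\pi)\,\pi f(y_i)\qquad\text{for all }f\in F_\ell,
\end{equation}
where the $a_i$ are continuous and vanish at $\pi_0$. Fix $n\geq1$ such that \eqref{relation} holds, with all $a_i(\pi)\in\IZ_\ell$, whenever $(\pi-\pi_0)(H)\subseteq\ell^n\IZ_\ell$.

Put $k':=k(A[\ell^n])$, let $G$ be the finite group generated by the points $\exp(h_j/\ell^n)$ with $j>1$, and define
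$$P:=\exp(h_1/\ell),\qquad X':=G+\IZ(y_1+P)+\IZ y_2+\dots+\IZ y_r.$$
The group $X'$ is commensurable with $X$. Its torsion subgroup is $G$, so $P\notin X'$.

Suppose that $(\pi,\rho)$ is an $\ell$--adic witness for $(X',P)$ over $k'$. Then $\pi(h_j)\in\ell^n\IZ_\ell$ for $j>1$, and $\pi(h_1)$ is a unit. Dividing by this unit we may assume $\pi(h_1)=1$, so that \eqref{relation} applies to $\pi$. The restriction of $\rho$ to $W_\ell$ is $\rho_0+f$ for some $f\in F_\ell$. The values of $\pi\rho$ on the elements $w_1+h_1/\ell,w_2,\dots,w_r$ of $\wt{X'}$ are
$$\pi f(y_1)+\frac1\ell,\quad\pi f(y_2),\quad\dots,\quad\pi f(y_r).$$
By \eqref{relation} they cannot all lie in $\IZ_\ell$. So there is no $\ell$--adic witness. By Proposition \ref{frob}, the image of $P$ in $A(\kappa_\fp)\otimes\IZ_\ell$ lies in that of $X'$ for every good $\fp\nmid\ell$. Since $P$ has order $\ell$, this means that $\red_\fp(P)\in\red_\fp(X')$.
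\end{proof}

\begin{para}\label{matrixpoints}
The other two examples need no torsion. Let $B$ be a factor with $e>d$ and $m>d$, in the notation of \ref{coordinates}. Choose a homomorphism $\iota:B^{d+1}\to A$ with finite kernel, and a point $Q\in B^{d+1}(k)$ whose coordinates are independent over $D$. The ring $R:=\End_k(B^{d+1})$ is a lattice in $M_{d+1,d+1}$, and $x\mapsto\iota(xQ)$ embeds it in $A(k)/A(k)_\tors$. For $x\in M_{d+1,d+1}$ we write
$$q_x(\pi,f):=\tr(\pi xf)\qquad(\pi\in M_{d,d+1},\ f\in M_{d+1,d}).$$
\end{para}

\begin{lem}\label{lifting}
Let $x_1,\dots,x_r,y\in R$. Suppose that $q_y(\pi,f)$ is an integer whenever all the $q_{x_i}(\pi,f)$ are integers. Then $P:=\iota(yQ)$ and $X:=\sum_i\IZ\,\iota(x_iQ)$ satisfy $\red_\fp(P)\in\red_\fp(X)$ at every place of good reduction of $A$.
\end{lem}

\begin{proof}
The variety $B$ also has good reduction at $\fp$. Fix a place of $\overline k$ above $\fp$, and let $n$ be the order of the reduction of $Q$. The kernel of multiplication by $n$ on an abelian scheme is finite and flat, so some torsion point $Q'\in B^{d+1}(\overline k)$ has the same reduction as $Q$. It suffices to show that $yQ'\in\sum_i\IZ x_iQ'$.

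Write $Q'=\exp(f)$ with $f\in H_1(B^{d+1}(\IC),\IQ)=M_{d+1,d}$. We must show that $yf$ lies in the lattice $H_1(B^{d+1}(\IC),\IZ)+\sum_i\IZ x_if$. Every linear form on $M_{d+1,d}$ is of the form $v\mapsto\tr(\pi v)$. If it is integral on this lattice, then by hypothesis it is integral on $yf$. The claim follows.
\end{proof}

\begin{prop}\label{infiniteexample}
In the situation of \ref{matrixpoints} there are a subgroup $X\subseteq\iota(RQ)$ of rank $2g_B(d+2)$ and a point $P\in A(k)$ with no nonzero multiple in $X$, such that $\red_\fp(P)\in\red_\fp(X)$ at every place of good reduction.
\end{prop}

\begin{proof}
Put $r:=d(d+2)\delta=2g_B(d+2)$. Let $\gamma$ be the square matrix formed by the first $d$ columns of $\pi$. Where $\gamma$ is invertible we have $q_x(\pi,f)=q_x(\gamma^{-1}\pi,f\gamma)$. So every $q_x$ is a polynomial in the $d\delta$ rational coordinates of the last column of $\gamma^{-1}\pi$ and the $(d+1)d\delta$ rational coordinates of $f\gamma$. The $\IQ$--algebra generated by the $q_x$ therefore has transcendence degree at most $r$.

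By Noether normalisation over an infinite field, this algebra is integral over a subalgebra generated by at most $r$ linear combinations of its generators. Hence it is integral over $\IQ[q_{x_1},\dots,q_{x_r}]$ for some linearly independent $x_1,\dots,x_r\in R$. As $r<(d+1)^2\delta$, there is $y\in R$ outside the $\IQ$--span of the $x_i$. Replacing $y$ by a multiple, we may assume that $q_y$ is integral over $\IZ[q_{x_1},\dots,q_{x_r}]$. If all the $q_{x_i}(\pi,f)$ are integers, then the rational number $q_y(\pi,f)$ is an algebraic integer, hence an integer. Lemma \ref{lifting} applies.
\end{proof}

\begin{prop}\label{hermitianexample}
In the situation of \ref{matrixpoints}, let $B$ be an elliptic curve. There are a subgroup $X\subseteq\iota(RQ)$ of rank $2(d+1)$ and a point $P\in A(k)$ outside $X+A(k)_\tors$, such that $\red_\fp(P)\in\red_\fp(X)$ at every place of good reduction.
\end{prop}

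\begin{proof}
Either $D=\IQ$ and $d=2$, or $D$ is imaginary quadratic and $d=1$. Write $x^\dagger$ for the conjugate transpose of $x$. The space $\mathcal H$ of hermitian matrices in $M_{d+1,d+1}$ has dimension $r:=2(d+1)$ in both cases, and the trace pairing is nondegenerate on it. For $x\in\mathcal H$ we have
$$q_x(\pi,f)=\tr(xS),\qquad S:=\tfrac12(f\pi+\pi^\dagger f^\dagger)\in\mathcal H.$$
The matrix $\pi$ kills a nonzero column $v$, and then $v^\dagger Sv=0$. So $S$ is isotropic.

In the first case let $\ell=2$ and let $S_0$ be the identity matrix. In the second let $\ell$ be inert in $D$ and $S_0=\operatorname{diag}(1,\ell)$. Then $S_0$ is anisotropic over $\IQ_\ell$. By compactness of projective space, so is every hermitian matrix $\ell$--adically close to $S_0$. Choose a basis $z,x_2,\dots,x_r$ of $\mathcal H$ in $R$, with $\tr(x_iS_0)=0$ for $i\geq2$. There is then $n\geq0$ such that every $S\in\mathcal H$ with
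$$\tr(zS)\neq0\qquad\text{and}\qquad\tr(x_iS)/\tr(zS)\in\ell^n\IZ_\ell\quad(i\geq2)$$
is anisotropic, because such an $S$ has a scalar multiple close to $S_0$.

Put $y:=\ell^nz$ and $x_1:=\ell y$. Suppose that all the $q_{x_i}(\pi,f)$ are integers while $q_y(\pi,f)$ is not. For the corresponding $S$, the number $\tr(zS)$ has $\ell$--adic valuation $-n-1$. So $S$ is anisotropic, which is impossible. Hence Lemma \ref{lifting} applies. Finally $P\notin X+A(k)_\tors$, because $y\notin\sum_i\IZ x_i$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Since all endomorphisms of $A$ are defined over $k$, the numbers $e_B$, $g_B$ and $d_B$ do not change under finite extensions. Let $B$ be excessive. The group $B(\overline k)$ has infinite rank \cite{FJ}, so after a finite extension we have $m>d$. Propositions \ref{infiniteexample} and \ref{hermitianexample} give the examples for (c) and (b).

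For (a), consider the matrices in $M_{e,m}\subseteq L$ which vanish outside the first column. They form a space of dimension $e\delta>d\delta$. Let $U$ be a subspace of dimension $d\delta+1=2g_B+1$, and let $X\subseteq A(k)$ be a subgroup spanning $U$. For every $\pi_B$ the space $\pi_BU$ has dimension at most $d\delta$. So $X$ is not separated, and Proposition \ref{torsionexample} gives the example.
\end{proof}

\begin{rem}
For (c) the answer is complete over any fixed field $k$. The proof of (c) uses the bound on $r_B$ only when $\min(e_B,m_B)>d_B$, and in that case Proposition \ref{infiniteexample} works over $k$ itself. So the least rank of a subgroup of $A(k)$ for which the conclusion of (c) fails is the minimum of $2g_B(d_B+2)$ over these factors $B$.
\end{rem}

\begin{question}
What is the optimal bound in (b) when $g_B>1$? Proposition \ref{hermitianexample} does not extend as it stands, because quadratic forms in five variables over $\IQ_\ell$ are isotropic.
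\end{question}

\begin{question}
What are the analogous bounds for a nonsplit semiabelian variety? Its endomorphism algebra need not be semisimple, so the retractions used here may not exist.
\end{question}

\end{document}
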